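\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mdframed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcounter{algo}
\newenvironment{algo}[1]{\begin{mdframed}\refstepcounter{algo}%
\begin{center}\textbf{Algorithm \thealgo:} #1\end{center}}{\end{mdframed}}

\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\FPpar}{\mathsf{FP}^{\|\QMA}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ev}[1]{\langle\psi|#1|\psi\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Finding all efficient expectation values of a quantum witness\\ with a $\QMA$ oracle}
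\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent With an $\NP$ oracle one can evaluate any circuit on one fixed satisfying assignment. For $\QMA$, Weggemans (2024) showed that a classical algorithm with a $\QMA$ oracle can approximate the constant-size marginals of a near-optimal, possibly mixed, witness.

We remove the restriction to local measurements. We give a classical algorithm with a $\QMA$ oracle whose random string determines, with overwhelming probability, a single \emph{pure} near-optimal witness. Given \emph{any} quantum circuit and any $\epsilon$, the algorithm returns the probability that the circuit accepts this witness, up to error $\epsilon$. It runs in time polynomial in the instance size, the circuit size and $1/\epsilon$, and keeps no memory between calls. As a consequence, one can find a polynomial-size string from which all marginals on logarithmically many qubits can be read without an oracle. The main tool is an adaptive random perturbation of the verifier that makes all its near-optimal witnesses indistinguishable to small circuits.

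We also determine the complexity of the original marginal problem. It can be solved deterministically with one round of parallel $\QMA$ queries, and it is complete for that model. A quantum algorithm needs only logarithmically many queries. None of our algorithms uses a circuit-to-Hamiltonian mapping, which answers a question of Weggemans.
\end{abstract}

\section{Introduction}
An oracle that decides satisfiability also finds satisfying assignments, since the variables can be fixed one at a time. Once an assignment is known, every efficiently computable property of it is known too. This is a large part of the reason why decision problems are a good proxy for search problems.

For $\QMA$ the witness is a quantum state, and it is open whether a $\QMA$ oracle suffices to prepare one. Irani, Natarajan, Nirkhe, Rao and Yuen~\cite{INN} showed that a $\PP$ oracle suffices. They also gave a quantum oracle relative to which a $\QMA$ oracle does not. Weggemans~\cite{Weg} then showed that part of a witness can be recovered. For any constant $q$, a classical polynomial-time algorithm with a $\QMA$ oracle approximates all $q$-qubit marginals of a near-optimal witness. The algorithm converts the verifier into a local Hamiltonian and fixes the marginals one after another.

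Someone who holds copies of a witness can learn much more than its small marginals, because they can estimate the acceptance probability of any circuit on it. Two things stand in the way of doing the same with an oracle:
\begin{enumerate}[label=(\roman*)]
\item there are exponentially many circuits of a given size, so their values cannot be fixed one after another;
\item if each circuit is treated separately, the answers may come from different witnesses and need not be consistent with any state.
\end{enumerate}
Both already arise for marginals on $\log n$ qubits, of which there are superpolynomially many. Can a $\QMA$ oracle single out one witness and report the value of every efficient measurement on it?

\subsection{Results}
We show that it can. Call a quantum circuit with one output bit a \emph{test}. Call a witness \emph{near-optimal} if its acceptance probability is within a chosen inverse polynomial of the maximum.

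\begin{theorem}[Informal, from Theorem~\ref{thm:main}]\label{inf:main}
There is a classical algorithm with a $\QMA$ oracle and a random string $r$ with the following property. For every verifier $V$, and for all but an exponentially small fraction of strings $r$, there is a pure near-optimal witness $\ket\psi$ such that, for \emph{every} test $E$ and \emph{every} $\epsilon>0$, the algorithm outputs $\Pr[E\text{ accepts }\ket\psi]\pm\epsilon$ in time $\poly(|V|,|E|,1/\epsilon)$.
\end{theorem}

The state $\ket\psi$ depends on neither $E$ nor $\epsilon$, and no bound on the size of $E$ is fixed in advance. Parties who share $r$ and the oracle can therefore ask any number of questions, without communicating, and all their answers describe the same witness. In particular, the marginal of $\ket\psi$ on any $q$ qubits can be found in time $2^{O(q)}\poly(|V|,1/\epsilon)$. The dependence on $1/\epsilon$ cannot be made polylogarithmic unless $\PP\subseteq\mathsf{BPP}^{\QMA}$, since a test can ignore the witness and run an arbitrary randomized computation.

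The marginals found in~\cite{Weg} can be stored and used later without the oracle. We extend this from constant to logarithmic locality, which is the largest locality at which a marginal is still a matrix of polynomial size.

\begin{theorem}[Informal, from Theorem~\ref{thm:samples} and Corollary~\ref{cor:log}]\label{inf:log}
Let $q=O(\log|V|)$. A randomized polynomial-time algorithm with a $\QMA$ oracle outputs a string from which every $q$-qubit marginal of $\ket\psi$ can be computed to inverse-polynomial error, in classical polynomial time and with no oracle.
\end{theorem}

When only polynomially many values are wanted, as in~\cite{Weg}, the oracle can be used far more sparingly.

\begin{theorem}[Informal, from Theorems~\ref{thm:parallel} and~\ref{thm:quantum} and Corollary~\ref{cor:complete}]\label{inf:few}
Given $V$ and tests $E_1,\dots,E_m$, their acceptance probabilities on a common witness, itself within $\epsilon$ of optimal, can be found to error $\epsilon$ in polynomial time
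\begin{itemize}
\item by a deterministic classical algorithm making one round of parallel $\QMA$ queries;
\item by a quantum algorithm making $O(\log(m/\epsilon))$ queries to a $\QMA$ oracle.
\end{itemize}
Finding the marginals of a low-energy state of a local Hamiltonian is complete for $\FPpar$.
\end{theorem}

The first item contains the main theorem of~\cite{Weg} and replaces its polynomially many adaptive rounds by one.

\paragraph{Relativization.}
Our algorithms treat the verifier and the tests as black boxes. So the circuit-to-Hamiltonian mapping is not needed, which settles a question raised in~\cite{Weg}. It also follows that Theorem~\ref{inf:main} holds relative to every quantum oracle, with controlled oracle gates allowed in all circuits. Relative to the oracle of~\cite{INN}, a $\QMA$ oracle can thus evaluate every efficient test on a fixed witness, although it cannot be used to prepare one.

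\subsection{Proof ideas}
\paragraph{Isolating a witness against all small tests.}
Identify a test with its acceptance operator and write $\lambda(A)$ for the largest eigenvalue of $A$. If a test $E$ distinguishes two states that nearly maximize $A$, then the convex function $x\mapsto\lambda(A+xE)$ bends sharply near $0$. The sum $\lambda(A+\gamma E)+\lambda(A-\gamma E)$ is the largest eigenvalue of an operator on two registers. A $\QMA$ oracle can therefore search all tests of a given size for one with a large bend. Starting from $A=V$, we repeatedly find such a test and add $\pm\gamma E$ to $A$, with a random sign.

A bend of order $\eta$ means that the step raises $\lambda(A)$ by about $\gamma\eta$ on average, so $T$ steps raise it by about $\gamma\eta T$. However, the total perturbation is a matrix martingale on the $w$ witness qubits, and has norm about $\gamma\sqrt{wT}$. Hence the process stops after $O(w/\eta^2)$ steps, however many tests there are. At that point all near-maximizers agree on all the tests, and the common value of $E$ is the slope of $x\mapsto\lambda(A+xE)$.

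\paragraph{One witness for all sizes.}
We repeat this for doubly exponentially growing sizes and accuracies. Each perturbation is too small to disturb the earlier stages, yet is inverse polynomial in the size it handles. The operators converge, and $\ket\psi$ is a top eigenvector of the limit. For Theorem~\ref{inf:log}, the isolated operator lets us find a test on which a proposed list of measurement outcomes misrepresents $\ket\psi$. A halving algorithm uses such counterexamples to find a good list.

\paragraph{Few rounds and few queries.}
For a short list of tests, we subtract a small multiple of the sum of their squared values from the acceptance probability. This objective is strongly concave in the values, so all its near-maximizers have nearly the same values, and each value can be asked for independently. For the quantum algorithm we use a random linear perturbation instead. After it, every parity of the rounded values is a valid $\QMA$ query, and one query in superposition recovers them all.

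\subsection{Related work}
\paragraph{Search-to-decision and marginals.}
The closest result is that of~\cite{Weg}. As noted there, its Hamiltonian case can also be extracted from Liu's Turing reduction~\cite{Liu}. Fixing values one at a time extends to any polynomial list of tests through the super-verifiers of Aharonov and Regev~\cite{AR}, but it remains adaptive and its cost grows with the list. Pure-state consistency of polynomially many marginals was studied by Kamminga and Rudolph~\cite{KR} and recently placed in $\QMA$ by Gay et al.~\cite{GJL}. We do not use that result. Karaiskos et al.~\cite{KRM,KRR} study whether \emph{given} values for polynomially or exponentially many observables are consistent, and show that extending marginals is hard. Sen~\cite{Sen} prepares states with an $\NP$ oracle, assuming query access to their amplitudes. Parallel $\QMA$ queries for decision problems about ground states were studied in~\cite{GPY}, following~\cite{Amb,GY}.

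\paragraph{Isolation and quantum advice.}
Aaronson and Drucker~\cite{AD} showed that, for any state and any fixed polynomial size bound, some classical advice string allows a verifier to simulate all tests of that size using an untrusted quantum proof. Their advice is obtained non-constructively. Their step of isolating one function in a class by a few constraints is the closest antecedent of Section~\ref{sec:isolation}. We give up the freedom to prescribe the state, and in return obtain a uniform algorithm that serves all size bounds with one state. To our knowledge, access to all efficient tests on one witness was previously known only with such advice or with a $\PP$ oracle~\cite{INN}.

Isolation in the sense of Valiant and Vazirani~\cite{VV} is open for $\QMA$~\cite{ABBS} and fails relative to a quantum oracle~\cite{AHHN}. Our notion is weaker: the witnesses only become indistinguishable, and the procedure itself uses a $\QMA$ oracle.

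\paragraph{Origins of the techniques.}
Creating a well-behaved optimum by a convergent series of small perturbations is the idea behind variational principles such as~\cite{Ste,BP}. Our bound $O(w/\eta^2)$ has the same form as the mistake bound for online learning of quantum states~\cite{ACH}. Halving with an $\NP$ oracle is due to Bshouty et al.~\cite{BCG}, and reading marginals from random Pauli measurements is the method of classical shadows~\cite{HKP}. Section~\ref{sec:quantum} follows~\cite{INN,GK}, who combine isolation with the Bernstein--Vazirani algorithm~\cite{BV} to find classical witnesses. It also uses random weights as in~\cite{MVV} and randomly shifted rounding as in~\cite{SZ}.

\subsection{Open problems}
We do not prepare the witness, and whether a $\QMA$ oracle suffices for that remains open. We also do not know whether Theorem~\ref{inf:main} can be derandomized, or made non-adaptive like Theorem~\ref{inf:few}. Finally, our tests act on one copy of the witness. Can one also obtain quantities that need several copies, such as the purity of a large subsystem?

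\section{Preliminaries}
\paragraph{Notation.}
Operators act on $w$ qubits unless stated otherwise. We write $\norm{\cdot}$ for the operator norm and $\norm{\cdot}_1$ for the trace norm. Accuracy parameters are taken to be reciprocals of positive integers. For Hermitian $A$, let $\lambda(A)$ be its largest eigenvalue. The \emph{deficit} of a state $\rho$ is
\[
d_A(\rho):=\lambda(A)-\tr[A\rho]\ge0 .
\]
The function $\lambda$ is convex, monotone and subadditive, and $|\lambda(A)-\lambda(B)|\le\norm{A-B}$. In particular,
\begin{equation}\label{eq:deficit}
d_A(\rho)\le d_B(\rho)+2\norm{A-B}.
\end{equation}

\paragraph{Tests and explicit operators.}
Circuits use Hadamard, $\pi/8$ and CNOT gates, so fair coins and classical computation can be implemented exactly. A \emph{test} is a circuit with $w$ input qubits, ancillas in the state $\ket0$, and one measured output bit. We use the same letter $E$ for a test and for its acceptance operator, so $0\preceq E\preceq\Id$ and $\rho$ is accepted with probability $\tr[E\rho]$. The length of its description is $|E|$, and malformed strings describe the test $0$. A $\QMA$ verifier with its input hardwired is a test $V$, whose maximum acceptance probability is $\lambda(V)$.

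An \emph{explicit operator} is a sum $A=\sum_i c_iE_i$, given as a list of rational coefficients and tests. Its \emph{weight} is $\sum_i|c_i|$. We let $|A|$ be the maximum of $w$, the weight and the description length. For a Pauli string $P$, the operator $(\Id+P)/2$ is a test. Hence $-H$ is an explicit operator for every local Hamiltonian $H$ with rational entries, and its states of small deficit are the low-energy states of $H$.

A \emph{family} $(A_y)_{y\in\{0,1\}^b}$ of explicit operators, or of tests, is given by a classical circuit that maps $y$ to a description of $A_y$, together with $w$ and an integer bound $W\ge1$ on the weights, both in unary. Its \emph{size} is the length of this data. The tests of length at most $s$ form a family $\mathcal U_s$ of size $\poly(s,w)$, indexed by strings of $s+1$ bits.

\paragraph{Complexity theory.}
Throughout, $\QMA$ is a class of promise problems. A \emph{$\QMA$ oracle} is any fixed Boolean function that answers {\sc yes} on all tests with $\lambda\ge2/3$ and {\sc no} on all tests with $\lambda\le1/3$, on any number of qubits. Its other values are arbitrary, and our results hold for every such function. Any problem in $\QMA$ can be put to this oracle, and an inverse-polynomial gap between completeness and soundness is enough~\cite{MW}. From a {\sc yes} answer we conclude only that the query is not a {\sc no}-instance, and vice versa.

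\begin{lemma}\label{lem:totest}
Given an explicit operator $A$ of weight at most $W$ and $\delta>0$, one can compute in polynomial time a test $V$ with $\norm{V-\Id/2-A/(2W)}\le\delta$.
\end{lemma}
\begin{proof}
Choose $i$ with probability $|c_i|/W$, run $E_i$ to get a bit $o$, and accept with probability $(1+\operatorname{sign}(c_i)\,o)/2$. If no $i$ is chosen, accept with probability $1/2$. This has acceptance operator $\Id/2+A/(2W)$. The choice of $i$ can be made with fair coins up to total variation distance $\delta$.
\end{proof}

The next lemma combines the usual binary search for an eigenvalue~\cite{Amb,GY} with prefix search.

\begin{lemma}\label{lem:opt}
The following can be done deterministically with a $\QMA$ oracle, in time polynomial in the input size and $1/\delta$.
\begin{enumerate}[label=(\alph*)]
\item Given a family $(A_y)$, estimate $\max_y\lambda(A_y)$ to within $\delta$. Either $O(\log(2W/\delta))$ adaptive queries or one round of parallel queries suffices.
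\item Given a family $(A_y)$, find $y^*$ and a number $\mu$ with $\max_y\lambda(A_y)-\delta\le\mu\le\lambda(A_{y^*})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $f=\max_y\lambda(A_y)$. Consider a verifier that measures a string $y$ from its proof and runs the test of Lemma~\ref{lem:totest} for $A_y$, with error $\delta/(8W)$, on the rest. Its maximum acceptance probability is within $\delta/(8W)$ of $1/2+f/(2W)$. So deciding between $f\ge t$ and $f\le t-\delta$ is in $\QMA$. Let $t$ range over the multiples of $\delta$ in $[-W,W+\delta]$. The first threshold is a {\sc yes}-instance and the last is a {\sc no}-instance. By bisection, or by asking all thresholds at once, find $t$ that is answered {\sc yes} while $t+\delta$ is answered {\sc no}. Then $t-\delta<f<t+\delta$.

(b) Put $\kappa=\delta/(2b+2)$. For a prefix $u$, let $f(u)$ be the maximum of $\lambda(A_y)$ over all $y$ extending $u$. Starting from the empty prefix, estimate $f(u0)$ and $f(u1)$ to within $\kappa$ and keep the prefix with the larger estimate. Each step lowers $f$ by at most $2\kappa$. At the final string $y^*$, estimate $\lambda(A_{y^*})$ to within $\kappa$ and subtract $\kappa$ to get $\mu$. Then $\mu\le\lambda(A_{y^*})$, and the total loss is at most $(2b+2)\kappa=\delta$.
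\end{proof}

\paragraph{Two standard tools.}
We use a matrix Azuma inequality~\cite{AW,Tro} and the reconstruction of a density matrix from Pauli expectations. Both are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:azuma}
Let $\sigma_1,\dots,\sigma_T$ be independent uniform signs. Let each $G_t$ be a Hermitian operator on $w$ qubits that is determined by $\sigma_1,\dots,\sigma_{t-1}$ and satisfies $\norm{G_t}\le1$. Then for all $u>0$,
\[
\Pr\Big[\lambda\Big(\sum_{t=1}^T\sigma_tG_t\Big)\ge u\Big]\le2^we^{-u^2/(2T)}.
\]
\end{lemma}

\begin{lemma}\label{lem:pauli}
Let $\rho$ be a state on $q$ qubits. Given $\tr[P\rho]$ to within $\delta$ for every Pauli string $P$, one can compute, in time polynomial in the length of this list, a density matrix $\hat\rho$ with $\norm{\hat\rho-\rho}_1\le3\cdot4^q\delta$.
\end{lemma}

\section{Finding all efficient expectation values of one witness}
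\subsection{Isolation against a family of tests}\label{sec:isolation}
We first define a quantity that bounds how much the near-maximizers of an operator can disagree on a test.

\begin{definition}[Slope, bend and rigidity]
For a Hermitian operator $A$, a test $E$ and $\gamma>0$, the \emph{slope} and the \emph{bend} are
\[
v_\gamma(A,E):=\frac{\lambda(A+\gamma E)-\lambda(A-\gamma E)}{2\gamma},\qquad
\beta_\gamma(A,E):=\frac{\lambda(A+\gamma E)+\lambda(A-\gamma E)-2\lambda(A)}{2\gamma}.
\]
We say that $A$ is \emph{$(\gamma,\eta)$-rigid} for a family of tests if $\beta_\gamma(A,E)\le\eta$ for every $E$ in the family.
\end{definition}

The bend is non-negative by convexity, and the slope lies in $[0,1]$ because $0\preceq E\preceq\Id$. Directly from the definition, for $\sigma\in\{\pm1\}$,
\begin{equation}\label{eq:step}
\frac{\lambda(A+\sigma\gamma E)-\lambda(A)}{\gamma}=\sigma\,v_\gamma(A,E)+\beta_\gamma(A,E).
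\end{equation}

\begin{lemma}\label{lem:rigid}
Every state $\rho$ satisfies $\big|\tr[E\rho]-v_\gamma(A,E)\big|\le\beta_\gamma(A,E)+d_A(\rho)/\gamma$.
\end{lemma}
\begin{proof}
For either sign $\sigma$,
\[
\lambda(A+\sigma\gamma E)\ge\tr[(A+\sigma\gamma E)\rho]=\lambda(A)-d_A(\rho)+\sigma\gamma\tr[E\rho].
\]
By~\eqref{eq:step}, this rearranges to $\sigma\big(\tr[E\rho]-v_\gamma(A,E)\big)\le\beta_\gamma(A,E)+d_A(\rho)/\gamma$.
\end{proof}

Algorithm~\ref{alg:isolate} makes a given operator rigid for a family that may contain exponentially many tests.

\begin{algo}{$\QMA$-query algorithm to make an operator rigid.}\label{alg:isolate}
\noindent\textbf{Input:} An explicit operator $A$, a family of tests $(E_y)$, parameters $\gamma,\eta$, and signs $\sigma_1,\dots,\sigma_T$.

\medskip\noindent\textbf{Set:} $A_0:=A$ and $\delta:=\gamma\eta/2$.

\medskip\noindent\textbf{Algorithm:}
\begin{enumerate}
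\item For $t=1,\dots,T$:
\begin{enumerate}
\item \textbf{Search.} Apply Lemma~\ref{lem:opt}(b) with accuracy $\delta$ to the family
\[
B_y:=(A_{t-1}+\gamma E_y)\otimes\Id+\Id\otimes(A_{t-1}-\gamma E_y)
\]
on $2w$ qubits, obtaining $y^*$ and $\mu$. Apply it also to the single operator $2A_{t-1}$, obtaining a number $\nu$.
\item \textbf{Check.} If $\mu-\nu\le3\gamma\eta/2$, output $A_{t-1}$ and stop.
\item \textbf{Update.} Otherwise set $F_t:=E_{y^*}$ and $A_t:=A_{t-1}+\sigma_t\gamma F_t$.
\end{enumerate}
\item If all $T$ iterations made an update, abort.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:isolate}
Algorithm~\ref{alg:isolate} runs in time polynomial in $|A|$, the size of the family, $1/\gamma$, $1/\eta$ and $T$. If it does not abort, its output $A'$ is $(\gamma,\eta)$-rigid for $(E_y)$ and is obtained from $A$ by adding fewer than $T$ terms $\pm\gamma E_y$. In particular $\norm{A'-A}\le\gamma T$. For independent uniform signs, it aborts with probability at most $2^we^{-T\eta^2/8}$.
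\end{theorem}
\begin{proof}
The form of $A'$ is immediate, and the running time follows from Lemma~\ref{lem:opt}.

\medskip\noindent\textbf{Correctness.}
The two summands of $B_y$ act on different registers, so their largest eigenvalues add. Therefore
\[
\lambda(B_y)-2\lambda(A_{t-1})=2\gamma\,\beta_\gamma(A_{t-1},E_y).
\]
Lemma~\ref{lem:opt}(b) gives $\max_y\lambda(B_y)-\delta\le\mu\le\lambda(B_{y^*})$ and $2\lambda(A_{t-1})-\delta\le\nu\le2\lambda(A_{t-1})$. If the algorithm stops in iteration $t$, then for every $y$,
\[
2\gamma\,\beta_\gamma(A_{t-1},E_y)\le\mu+\delta-\nu\le2\gamma\eta ,
\]
so the output is rigid. If it makes an update, then
\begin{equation}\label{eq:progress}
2\gamma\,\beta_\gamma(A_{t-1},F_t)\ge\mu-\nu-\delta>\gamma\eta .
\end{equation}

\noindent\textbf{Abort probability.}
If iteration $t$ makes an update, put $v_t=v_\gamma(A_{t-1},F_t)$, $\beta_t=\beta_\gamma(A_{t-1},F_t)$ and $G_t=F_t-v_t\Id$. For all other $t\le T$ put $G_t=0$. The oracle is a fixed function and Steps (a) and (b) do not read $\sigma_t$, so $G_t$ is determined by $\sigma_1,\dots,\sigma_{t-1}$. Also $\norm{G_t}\le1$, since $0\preceq F_t\preceq\Id$ and $v_t\in[0,1]$.

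Suppose that the algorithm aborts. Summing~\eqref{eq:step} over the $T$ updates and using subadditivity of $\lambda$, we get
\[
\sum_{t=1}^T(\sigma_tv_t+\beta_t)=\frac{\lambda(A_T)-\lambda(A)}{\gamma}\le\lambda\Big(\sum_{t=1}^T\sigma_tF_t\Big).
\]
Subtract the scalar $\sum_t\sigma_tv_t$ from both sides. By~\eqref{eq:progress},
\[
\lambda\Big(\sum_{t=1}^T\sigma_tG_t\Big)\ge\sum_{t=1}^T\beta_t>\frac{T\eta}{2}.
\]
By Lemma~\ref{lem:azuma}, this has probability at most $2^we^{-T\eta^2/8}$.
\end{proof}

Applying the theorem to all tests of a given length gives an isolation statement. Note that its gap $\delta$ does not depend on that length.

\begin{corollary}\label{cor:isolate}
Given a verifier $V$, integers $s,k\ge1$ and $\epsilon>0$, put $\delta=\epsilon^4/(2048(w+k))$. A randomized algorithm with a $\QMA$ oracle runs in time $\poly(|V|,w,s,k,1/\epsilon)$, aborts with probability at most $2^{-k}$, and otherwise outputs an explicit operator $A'$ of weight at most $2$ with the following property. Any states $\rho,\rho'$ of deficit at most $\delta$ for $A'$ satisfy
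\[
\tr[V\rho]\ge\lambda(V)-\epsilon\qquad\text{and}\qquad\big|\tr[E\rho]-\tr[E\rho']\big|\le\epsilon\quad\text{for all tests with }|E|\le s.
\]
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:isolate} with the family $\mathcal U_s$, $\eta=\epsilon/4$, $T=128(w+k)/\epsilon^2$ and $\gamma=\epsilon/(4T)$, so that $\delta=\gamma\epsilon/4$. The abort probability is at most $2^we^{-w-k}\le2^{-k}$. By~\eqref{eq:deficit}, $d_V(\rho)\le\delta+2\gamma T\le\epsilon$. By Lemma~\ref{lem:rigid}, both $\tr[E\rho]$ and $\tr[E\rho']$ are within $\eta+\delta/\gamma=\epsilon/2$ of $v_\gamma(A',E)$.
\end{proof}

\subsection{One pure witness for all sizes and accuracies}
We now run Algorithm~\ref{alg:isolate} at an infinite sequence of scales. A call with test $E$ and accuracy $\epsilon$ only needs the first few of them.

\begin{algo}{$\QMA$-query algorithm to evaluate a test on a fixed witness.}\label{alg:eval}
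\noindent\textbf{Input:} An explicit operator $A$, an integer $N\ge\max\{16,|A|\}$, a test $E$, an accuracy $\epsilon$, and read access to an infinite string $r$ of signs.

\medskip\noindent\textbf{Set:} $A^{(-1)}:=A$ and, for $j\ge0$,
\[
N_j:=N^{2^j},\qquad \eta_j:=\frac1{2N_j},\qquad\gamma_j:=N_j^{-10},\qquad T_j:=64N_j^3 .
\]
Split $r$ into consecutive blocks $r_0,r_1,\dots$ of lengths $T_0,T_1,\dots$. Let $J$ be the least $j$ with $N_j\ge\max\{|E|,1/\epsilon\}$.

\medskip\noindent\textbf{Algorithm:}
\begin{enumerate}
\item For $j=0,\dots,J$, run Algorithm~\ref{alg:isolate} on $A^{(j-1)}$ with the family $\mathcal U_{N_j}$, parameters $\gamma_j,\eta_j$ and signs $r_j$. Call its output $A^{(j)}$, and abort if it aborts.
\item Using Lemma~\ref{lem:opt}(a), estimate both numbers $\lambda(A^{(J)}\pm\gamma_JE)$ to within $\gamma_J/(4N_J)$.
\item Output the resulting estimate of $v_{\gamma_J}(A^{(J)},E)$, clipped to $[0,1]$.
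\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:eval} runs in time $\poly(N,|E|,1/\epsilon)$. Fix any $\QMA$ oracle, any explicit operator $A$ and any integer $N\ge\max\{16,|A|\}$. With probability at least $1-2^{-N}$ over a uniform $r$, there is a pure state $\ket\psi$ such that
\begin{enumerate}[label=(\roman*)]
\item $\ev A\ge\lambda(A)-1/N$;
\item for every test $E$ and every $\epsilon$, the algorithm outputs a number within $\epsilon$ of $\ev E$.
\end{enumerate}
\end{theorem}
\begin{proof}
Stage $j$ of Step 1 does not depend on $E$ or $\epsilon$. So the oracle, $A$, $N$ and $r$ define one sequence $A^{(0)},A^{(1)},\dots$, and every call computes an initial segment of it. Call $r$ \emph{good} if no stage of this infinite sequence aborts.

\medskip\noindent\textbf{Success probability.}
Condition on blocks $r_0,\dots,r_{j-1}$ for which the earlier stages do not abort. Since $w\le N_j$ and $T_j\eta_j^2/8=2N_j$, Theorem~\ref{thm:isolate} shows that stage $j$ aborts with probability at most $(2/e^2)^{N_j}\le3^{-N_j}$. Hence
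\begin{equation}\label{eq:good}
\Pr[r\text{ is not good}]\le\sum_{j\ge0}3^{-N_j}\le2\cdot3^{-N}\le2^{-N}.
\end{equation}

\noindent\textbf{Correctness.}
Let $r$ be good. We have $\norm{A^{(j)}-A^{(j-1)}}\le\gamma_jT_j=64N_j^{-7}$, so the sequence converges to a Hermitian operator $A^{(\infty)}$. Since $N_{j+1}=N_j^2$,
\[
\norm{A^{(\infty)}-A}\le128N^{-7}\qquad\text{and}\qquad\norm{A^{(\infty)}-A^{(j)}}\le128N_j^{-14}\quad(j\ge0).
\]
Let $\ket\psi$ be a unit eigenvector of $A^{(\infty)}$ for its largest eigenvalue. By~\eqref{eq:deficit}, $d_A(\psi)\le256N^{-7}\le1/N$, which is (i). In the same way, using $N_j\ge16$,
\[
\frac{d_{A^{(j)}}(\psi)}{\gamma_j}\le256N_j^{-4}\le\frac1{16N_j}.
\]
The operator $A^{(j)}$ is $(\gamma_j,\eta_j)$-rigid for $\mathcal U_{N_j}$. So Lemma~\ref{lem:rigid} gives, for every $j$ and every test with $|E|\le N_j$,
\begin{equation}\label{eq:slope}
\big|\ev E-v_{\gamma_j}(A^{(j)},E)\big|\le\frac1{2N_j}+\frac1{16N_j}=\frac9{16N_j}.
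\end{equation}
Step 2 determines the slope at stage $J$ to within $1/(4N_J)$, and clipping cannot increase the distance to $\ev E$. The total error is thus less than $1/N_J\le\epsilon$, which is (ii).

\medskip\noindent\textbf{Complexity.}
By minimality of $J$, we have $N_J\le\max\{N,|E|,1/\epsilon\}^2$. Stage $j$ adds fewer than $T_j$ terms, each of length $O(N_j)$, and all stages together add less than $1$ to the weight. So $|A^{(j)}|=O(N_j^4)$. Each of the $J+1$ stages, and Step 2, therefore takes time $\poly(N_J)$.
\end{proof}

For a problem in $\QMA$, take $A$ to be the verifier and $N$ to be any sufficiently large polynomial in the input length. This gives Theorem~\ref{inf:main}. Running the algorithm on the tests $(\Id+P)/2$ and applying Lemma~\ref{lem:pauli} gives marginals of any size.

\begin{corollary}
For good $r$ and any set of $q$ qubits, the marginal of $\ket\psi$ on that set can be computed with a $\QMA$ oracle, to trace-norm error $\epsilon$, in time $2^{O(q)}\poly(N,1/\epsilon)$.
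\end{corollary}

One random string can even serve all instances. There are fewer than $2^{N+1}$ operators with $|A|\le N$, and $\sum_{N\ge16}2^{N+1}\cdot2\cdot3^{-N}<0.02$. By~\eqref{eq:good}, for a fixed oracle, a uniform $r$ is good for all pairs $(A,N)$ at once with probability at least $0.98$.

\subsection{Finding a description that can be read without the oracle}
Let $M$ be a circuit that measures the witness and outputs $\ell\ge1$ bits. Let $g_y:\{0,1\}^\ell\to\{0,1\}$, for $y\in\{0,1\}^b$, be functions given by one classical circuit for $(y,z)\mapsto g_y(z)$. Write $E_y$ for the test that runs $M$ and applies $g_y$ to the outcome, and put $p_y=\ev{E_y}$. For a list $Z$ of $\ell$-bit strings, let $Z(y)$ be the average of $g_y$ over $Z$. Our goal is a list with $Z(y)\approx p_y$ for all $y$. We first show how to find a nearly worst $y$ for a given list.

\begin{lemma}\label{lem:counter}
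Let $r$ be good and let $\ket\psi$ be the state from the proof of Theorem~\ref{thm:main}. Given $M$, $(g_y)$, a list $Z$ and $\alpha>0$, a deterministic algorithm with a $\QMA$ oracle and access to $r$ finds $y$ and $\hat p\in[0,1]$ such that
\[
|\hat p-p_y|\le\alpha\qquad\text{and}\qquad|p_y-Z(y)|\ge\max_{y'}|p_{y'}-Z(y')|-\alpha .
\]
Its running time is polynomial in $N$, the input length and $1/\alpha$.
\end{lemma}
\begin{proof}
Let $s$ be a polynomial upper bound on all $|E_y|$. Compute $A^{(j)}$ for the least $j$ with $N_j\ge\max\{s,5/\alpha\}$, and consider the family
\[
C_{y,\sigma}:=A^{(j)}+\sigma\gamma_j\big(E_y-Z(y)\Id\big),\qquad\sigma\in\{\pm1\}.
\]
By~\eqref{eq:step}, rigidity and~\eqref{eq:slope},
\[
\Big|\frac{\lambda(C_{y,\sigma})-\lambda(A^{(j)})}{\gamma_j}-\sigma\big(p_y-Z(y)\big)\Big|\le\frac1{2N_j}+\frac9{16N_j}\le\frac2{N_j}.
\]
Lemma~\ref{lem:opt}(b) with accuracy $\gamma_j/N_j$ therefore returns a pair $(y,\sigma)$ that maximizes $\sigma(p_y-Z(y))$ up to an error of $5/N_j\le\alpha$. Algorithm~\ref{alg:eval} supplies $\hat p$.
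\end{proof}

We also use the following result of Bellare, Goldreich and Petrank~\cite{BGP}. Given a satisfiable Boolean circuit, a randomized polynomial-time algorithm with an $\NP$ oracle either reports failure or outputs an exactly uniform satisfying assignment. The failure probability can be made exponentially small by repetition.

\begin{theorem}\label{thm:samples}
Let $r$ be good and let $\ket\psi$ be the state from the proof of Theorem~\ref{thm:main}. Given $M$, $(g_y)$ and $\epsilon$, a randomized algorithm with a $\QMA$ oracle and access to $r$ outputs, with probability at least $1-2^{-N}$, a list $Z$ such that $|Z(y)-p_y|\le\epsilon$ for all $y\in\{0,1\}^b$. Its running time is polynomial in $N$, the input length and $1/\epsilon$.
\end{theorem}
\begin{proof}
Put $\alpha=\epsilon/6$, $L=(b+2)/\alpha^2$, $K=\ell L/\alpha$ and $R=\lceil(b+N+2+\log_2K)/\alpha^2\rceil$. The algorithm keeps a set of recorded pairs $(y,\hat p)$, which is initially empty. Let $\mathcal S$ be the set of lists $Z'$ of length $L$ with $|Z'(y)-\hat p|\le2\alpha$ for every recorded pair. Membership in $\mathcal S$ is decided by a Boolean circuit of polynomial size. Repeat the following at most $K$ times.
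\begin{enumerate}
\item Draw $R$ independent uniform lists from $\mathcal S$ using~\cite{BGP}, and let $Z$ be their concatenation.
\item Obtain $(y,\hat p)$ from Lemma~\ref{lem:counter}. If $|Z(y)-\hat p|\le4\alpha$, output $Z$ and stop. Otherwise record $(y,\hat p)$.
\end{enumerate}
This takes polynomial time.

\medskip\noindent\textbf{Correctness.}
If $Z$ is output, then $|Z(y)-p_y|\le5\alpha$ for the $y$ that was found. By Lemma~\ref{lem:counter}, the error is at most $6\alpha=\epsilon$ for every other index.

\medskip\noindent\textbf{Termination.}
Consider $L$ independent outcomes of $M$ on $\ket\psi$. Since $2^{b+1}e^{-2L\alpha^2}<1$, Hoeffding's inequality and a union bound show that some list $Z^*$ of length $L$ has $|Z^*(y)-p_y|\le\alpha$ for all $y$. This list always belongs to $\mathcal S$, so $\mathcal S$ is never empty.

In a given round, let $\bar Z(y)$ be the mean of $Z'(y)$ over $Z'\in\mathcal S$. By Hoeffding's inequality, $|Z(y)-\bar Z(y)|\le\alpha$ holds for all $y$, except with probability $2^{b+1}e^{-2R\alpha^2}\le2^{-N-1}/K$. Make the total failure probability of the sampler at most $2^{-N-1}$. Then with probability at least $1-2^{-N}$ neither kind of failure occurs in any round, and we assume this.

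If a round records $(y,\hat p)$, then $|\bar Z(y)-\hat p|>3\alpha$. Let $\phi$ be the fraction of $\mathcal S$ that the new pair removes. Surviving lists have $|Z'(y)-\hat p|\le2\alpha$ and removed lists have $|Z'(y)-\hat p|\le1$. So $|\bar Z(y)-\hat p|\le2\alpha+\phi$, and hence $\phi>\alpha$. After $K$ such rounds we would have $|\mathcal S|\le2^{\ell L}e^{-\alpha K}<1$, which is impossible. So the algorithm outputs a list.
\end{proof}

\begin{corollary}\label{cor:log}
Given $A$, $N\ge\max\{16,|A|\}$, $q$ and $\epsilon$, a randomized algorithm with a $\QMA$ oracle outputs a string $Z$ in time $2^{O(q)}\poly(N,1/\epsilon)$. With probability at least $1-2^{1-N}$, there is a pure state $\ket\psi$ with $\ev A\ge\lambda(A)-1/N$ such that every $q$-qubit marginal of $\ket\psi$ can be computed from $Z$ to trace-norm error $\epsilon$. This computation is deterministic, uses no oracle, and takes time $2^{O(q)}\poly(N,1/\epsilon)$.
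\end{corollary}
\begin{proof}
Let $M$ choose one of the four Pauli operators uniformly for each qubit, measure it, and output all choices and outcomes. Measuring the identity gives $+1$. For a Pauli string $P$, let $g_{P,\pm}$ equal $1$ exactly when the choices agree with $P$ on its support and the product of the outcomes there is $\pm1$. If the support has size $k\le q$, then
\[
\ev P=4^k(p_{P,+}-p_{P,-}).
\]
Apply Theorem~\ref{thm:samples} with a uniform $r$ and accuracy $\epsilon/(6\cdot16^q)$. The list gives every such $\ev P$ to within $\epsilon/(3\cdot4^q)$, and Lemma~\ref{lem:pauli} gives the marginals.
\end{proof}

\section{Finding polynomially many expectation values}
In this section the input consists of a verifier $E_0=V$ and tests $E_1,\dots,E_m$. For a state $\rho$, write $x(\rho)=(\tr[E_i\rho])_{i=0}^m$. Polynomial time means polynomial in $w$, the input length and the inverse accuracy. We need a form of the simulation of super-verifiers by Aharonov and Regev~\cite{AR}, for which we give a short proof.

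\begin{lemma}\label{lem:stats}
Given the tests and $\delta>0$, there is a polynomial-time measurement on $L=\poly(m,1/\delta)$ registers of $w$ qubits, with outcome $\hat x\in[0,1]^{m+1}$, such that:
\begin{enumerate}[label=(\alph*)]
\item on input $\rho^{\otimes L}$, with probability at least $2/3$ we have $\norm{\hat x-x(\rho)}_\infty\le\delta$;
\item on any input, with probability at least $2/3$ there is a state $\rho$ with $\norm{\hat x-x(\rho)}_\infty\le\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By adding trivial tests, assume that $m+1$ is a power of two. For $t=1,\dots,L$, choose a uniform index $i_t$ and run $E_{i_t}$ on register $t$, obtaining a bit $o_t$. Let $Y_{t,i}=(m+1)o_t$ if $i_t=i$, and $Y_{t,i}=0$ otherwise. Let $\hat x_i$ be $\frac1L\sum_tY_{t,i}$, clipped to $[0,1]$.

Let $\rho_t$ be the reduced state of register $t$ conditioned on all earlier indices and outcomes, and let $\bar\rho=\frac1L\sum_t\rho_t$. The conditional expectation of $Y_{t,i}$ is $\tr[E_i\rho_t]$. So the variables $Y_{t,i}-\tr[E_i\rho_t]$ are martingale differences of absolute value at most $m+1$. By Azuma's inequality and a union bound,
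\[
\Pr\big[\norm{\hat x-x(\bar\rho)}_\infty>\delta\big]\le2(m+1)\exp\Big(-\frac{L\delta^2}{2(m+1)^2}\Big),
\]
which is at most $1/3$ for a polynomial $L$. This proves (b). On input $\rho^{\otimes L}$ we have $\bar\rho=\rho$, which proves (a).
\end{proof}

\subsection{A deterministic algorithm with one round of queries}
Define
\[
f(x):=x_0-\frac\epsilon m\sum_{i=1}^mx_i^2 .
\]
For $i\in\{1,\dots,m\}$ and rationals $a,t$, let $Q_\kappa(i,a,t)$ be the following promise question.
\begin{itemize}
\item {\sc yes}: some state $\rho$ has $f(x(\rho))\ge t$ and $|x_i(\rho)-a|\le\kappa$.
\item {\sc no}: no state $\rho$ has $f(x(\rho))\ge t-\kappa$ and $|x_i(\rho)-a|\le2\kappa$.
\end{itemize}

\begin{lemma}
With $1/\kappa$ given in unary, the problem $Q_\kappa$ is in $\QMA$.
\end{lemma}
\begin{proof}
On $[0,1]^{m+1}$ we have $|f(x)-f(x')|\le3\norm{x-x'}_\infty$. Run the measurement of Lemma~\ref{lem:stats} with $\delta=\kappa/6$, and accept if $f(\hat x)\ge t-\kappa/2$ and $|\hat x_i-a|\le3\kappa/2$. Part (a) gives completeness $2/3$. In a {\sc no}-instance, every $\hat x$ within $\delta$ of some $x(\rho)$ is rejected, so part (b) gives soundness $1/3$.
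\end{proof}

\begin{algo}{Non-adaptive $\QMA$-query algorithm for a list of tests.}\label{alg:parallel}
\noindent\textbf{Input:} $V$, $E_1,\dots,E_m$ and $\epsilon$.

\medskip\noindent\textbf{Set:} $\kappa:=\epsilon^3/(16m)$.

\medskip\noindent\textbf{Algorithm:}
\begin{enumerate}
\item In parallel, ask $Q_\kappa(i,a,t)$ for all $i$ and all multiples $a\in[0,1]$ and $t\in[-1,1]$ of $\kappa$. In the same round, use Lemma~\ref{lem:opt}(a) to obtain $\hat p$ within $\epsilon$ of $\lambda(V)$.
\item For each $i$, among the pairs $(a,t)$ answered {\sc yes}, choose a pair $(a_i,t_i)$ with the largest $t$.
\item Output $\hat p$ and $a_1,\dots,a_m$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:parallel}
Algorithm~\ref{alg:parallel} is deterministic, runs in polynomial time and makes one round of queries. Its output satisfies $|\hat p-\lambda(V)|\le\epsilon$. Moreover, there is a state $\xi$, not depending on the oracle, with $\tr[V\xi]\ge\lambda(V)-\epsilon$ and $|a_i-\tr[E_i\xi]|\le\epsilon$ for all $i$.
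\end{theorem}
\begin{proof}
There are $O(m/\kappa^2)$ queries, so only the last claim needs proof. Let $\xi$ maximize $f(x(\xi))$, and call the maximum $f^*$. The subtracted term in $f$ lies in $[0,\epsilon]$, so $\tr[V\xi]\ge f^*\ge\lambda(V)-\epsilon$. For any state $\rho$, evaluating $f$ at the state $(\rho+\xi)/2$ gives
\[
f^*\ge\frac{f(x(\rho))+f^*}2+\frac\epsilon{4m}\sum_{i=1}^m\big(x_i(\rho)-x_i(\xi)\big)^2 .
\]
Hence, for every $i\ge1$,
\begin{equation}\label{eq:concave}
\big(x_i(\rho)-x_i(\xi)\big)^2\le\frac{2m}\epsilon\big(f^*-f(x(\rho))\big).
\end{equation}

Fix $i$. Rounding $x_i(\xi)$ and $f^*$ down to multiples of $\kappa$ gives a {\sc yes}-instance. So Step 2 finds a pair, and $t_i\ge f^*-\kappa$. This pair is not a {\sc no}-instance, so some state $\rho$ has $f(x(\rho))\ge f^*-2\kappa$ and $|x_i(\rho)-a_i|\le2\kappa$. By~\eqref{eq:concave},
\[
|a_i-x_i(\xi)|\le2\kappa+\sqrt{4m\kappa/\epsilon}=2\kappa+\epsilon/2\le\epsilon .\qedhere
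\]
\end{proof}

For constant $q$, take the tests $(\Id+P)/2$ for all Pauli strings $P$ on at most $q$ qubits and apply Lemma~\ref{lem:pauli}. This yields the output of the main theorem of~\cite{Weg} in one round.

One round of queries is exactly what the problem requires. Let $\FPpar$ be the class of search problems that a deterministic polynomial-time algorithm can solve with one round of queries to an arbitrary $\QMA$ oracle.

\begin{corollary}\label{cor:complete}
Fix constants $k,q\ge2$. Consider the following problem: given a $k$-local Hamiltonian with rational terms of norm at most $1$, and $1/\epsilon$ in unary, output all $q$-qubit marginals, to trace-norm error $\epsilon$, of one state whose energy is within $\epsilon$ of the ground energy. This problem is complete for $\FPpar$ under polynomial-time reductions that make a single call.
\end{corollary}
\begin{proof}
For containment, apply Lemma~\ref{lem:totest} to $-H$, and then Theorem~\ref{thm:parallel} and Lemma~\ref{lem:pauli}, all with polynomially smaller errors.

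For hardness, it is enough to answer all valid queries in a given list. The $2$-local Hamiltonian problem with an inverse-polynomial promise gap is $\QMA$-complete~\cite{KKR}. So we can convert the queries into $2$-local Hamiltonians $H^{(1)},H^{(2)},\dots$ on disjoint sets of qubits, with $S$ terms in total and promise gaps at least $g=1/\poly$. Make one call on their sum, with $\epsilon<g/(2S+2)$. Ground energies add, so the state described by the answer is within $\epsilon$ of the ground energy of each $H^{(j)}$. Its marginals give its energy for each $H^{(j)}$ to within $S\epsilon$. Every ground energy is then known with error less than $g/2$.
\end{proof}

\subsection{A quantum algorithm with logarithmically many queries}\label{sec:quantum}
For a short list of tests, rigidity can be achieved without an oracle.

\begin{lemma}\label{lem:weights}
Let $c_1,\dots,c_m$ be independent and uniform in $\{1,\dots,K\}$, and let $A=V+\gamma\sum_{i=1}^mc_iE_i$. Then $A$ is $(\gamma,\eta)$-rigid for $E_1,\dots,E_m$ with probability at least $1-m/(2K\eta)$.
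\end{lemma}
\begin{proof}
Fix $i$ and all coefficients other than $c_i$. Let $h(c)$ be the value of $\lambda(A)$ when $c_i=c$. Its increments $h(c+1)-h(c)$ lie in $[0,\gamma]$. The bend for $E_i$ is $(h(c+1)-2h(c)+h(c-1))/(2\gamma)$. This is non-negative, and its sum over $c=1,\dots,K$ telescopes to at most $1/2$. By Markov's inequality it exceeds $\eta$ with probability at most $1/(2K\eta)$. Now take a union bound over $i$.
\end{proof}

\begin{theorem}\label{thm:quantum}
There is a polynomial-time quantum algorithm that makes $O(\log(2m/\epsilon))$ classical queries and one superposition query to a $\QMA$ oracle, and outputs $\hat p,a_1,\dots,a_m$ with the following property. With probability at least $4/5$, we have $|\hat p-\lambda(V)|\le\epsilon$, and there is a pure state $\ket\psi$ with $\ev V\ge\lambda(V)-\epsilon$ and $|a_i-\ev{E_i}|\le\epsilon$ for all $i$.
\end{theorem}
\begin{proof}
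Put $\Delta=\epsilon/2$, $\eta=\Delta/(50m)$, $K=5m/\eta$, $\gamma=\epsilon/(2mK)$ and $\delta=\gamma\eta/7$.

\medskip\noindent\textbf{Isolation and rounding.}
Choose $A$ as in Lemma~\ref{lem:weights}. It is rigid except with probability $1/10$. Let $\ket\psi$ be a top eigenvector of $A$, and let $v_i=v_\gamma(A,E_i)$. Since $\norm{A-V}\le\epsilon/2$, we have $d_V(\psi)\le\epsilon$.

Choose $u$ uniformly from $\{0,\eta,\dots,(50m-1)\eta\}$. For a vector $x$, let $z(x)$ be a fixed-length binary encoding of the integers $z_i(x)=\lfloor(x_i+u)/\Delta\rfloor$, for $1\le i\le m$. For each $i$, at most five choices of $u$ put $v_i+u$ within $2\eta$ of a multiple of $\Delta$. So, except with probability $1/10$,
\begin{equation}\label{eq:round}
z(x)=z(v)\quad\text{whenever }|x_i-v_i|\le2\eta\text{ for all }1\le i\le m.
\end{equation}
Assume from now on that $A$ is rigid and that~\eqref{eq:round} holds.

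\medskip\noindent\textbf{The queries.}
Use Lemma~\ref{lem:opt}(a) to find $\hat p$ with $|\hat p-\lambda(A)|\le\delta$. This takes $O(\log(2m/\epsilon))$ queries, and $|\hat p-\lambda(V)|\le\delta+\epsilon/2\le\epsilon$. For each string $y$ of the same length as $z(v)$, let $V_y$ be the verifier that runs the measurement of Lemma~\ref{lem:stats} with accuracy $\delta$, and accepts if
\[
\hat x_0+\gamma\sum_{i=1}^mc_i\hat x_i\ge\hat p-3\delta\qquad\text{and}\qquad y\cdot z(\hat x)=1\pmod2 .
\]
If $\norm{\hat x-x(\rho)}_\infty\le\delta$, then the left side of the first check is within $2\delta$ of $\tr[A\rho]$. If moreover this check passes, then $d_A(\rho)\le6\delta$. In that case Lemma~\ref{lem:rigid} gives
\[
|\hat x_i-v_i|\le\delta+\eta+6\delta/\gamma\le2\eta ,
\]
so $z(\hat x)=z(v)$. By Lemma~\ref{lem:stats}(b), it follows that $\lambda(V_y)\le1/3$ when $y\cdot z(v)=0$. On copies of $\ket\psi$, Lemma~\ref{lem:stats}(a) shows that with probability at least $2/3$ the first check passes and $z(\hat x)=z(v)$. So $\lambda(V_y)\ge2/3$ when $y\cdot z(v)=1$.

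Every $V_y$ is thus a valid query, with answer $y\cdot z(v)\bmod2$. Its description can be computed reversibly from $y$, so the Bernstein--Vazirani algorithm~\cite{BV} recovers $z(v)$ with one query. Output $a_i=\Delta z_i(v)-u$. Then $|a_i-v_i|\le\Delta$, and $|v_i-\ev{E_i}|\le\eta$ by Lemma~\ref{lem:rigid}. The total error is at most $\epsilon$.
\end{proof}

No classical polynomial-time algorithm achieves this query count unless $\NP=\mathsf{RP}$. For a formula with a unique satisfying assignment, the one-qubit marginals of a near-optimal witness reveal that assignment. One could find it by trying all polynomially many sequences of oracle answers, and then apply~\cite{VV}.

\appendix
\section{Proofs of Lemmas~\ref{lem:azuma} and~\ref{lem:pauli}}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:azuma}]
Let $S_t=\sum_{i\le t}\sigma_iG_i$ and $\theta>0$. The Golden--Thompson inequality states that $\tr e^{X+Y}\le\tr[e^Xe^Y]$ for Hermitian $X$ and $Y$. Conditioned on $\sigma_1,\dots,\sigma_{t-1}$, it gives
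\[
\Ex_{\sigma_t}\tr e^{\theta S_t}\le\tr\big[e^{\theta S_{t-1}}\cosh(\theta G_t)\big]\le e^{\theta^2/2}\tr e^{\theta S_{t-1}},
\]
where we used $\cosh(\theta G_t)\preceq e^{\theta^2/2}\Id$. By induction, $\Ex\tr e^{\theta S_T}\le2^we^{T\theta^2/2}$. Since $e^{\theta\lambda(S_T)}\le\tr e^{\theta S_T}$, Markov's inequality gives $\Pr[\lambda(S_T)\ge u]\le2^we^{T\theta^2/2-\theta u}$. Take $\theta=u/T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pauli}]
Let $D=2^q$, let $\hat x_P$ be the given estimates, and put $\tilde\rho=\frac1D\big(\Id+\sum_{P\ne\Id}\hat x_PP\big)$. Pauli strings are orthogonal, so the Frobenius norm of $\tilde\rho-\rho$ is at most $\sqrt D\,\delta$. Hence $\norm{\tilde\rho-\rho}_1\le D\delta$, and in particular $\tilde\rho\succeq-D\delta\,\Id$. So
\[
\hat\rho:=\frac{\tilde\rho+D\delta\,\Id}{1+D^2\delta}
\]
is a density matrix, and
\[
\norm{\hat\rho-\rho}_1\le\norm{\tilde\rho-\rho}_1+\norm{D\delta\,\Id}_1+\norm{D^2\delta\,\rho}_1\le3D^2\delta .\qedhere
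\]
\end{proof}

\end{document}
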